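\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,bm,slashed}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\plus}[1]{\left[#1\right]_+}

\title{Relativistic Corrections to All Orders in $v$ to\\
Gluon Fragmentation into ${}^3S_1$ Quarkonium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We obtain the order-$\alpha_s^3$ short-distance coefficient for gluon
fragmentation into a color-singlet ${}^3S_1$ heavy-quark pair to all orders
in the relative velocity $v$. It was previously known through order $v^4$.
We show that, at every order in $v$, the single and double soft poles of full
QCD are absorbed into color-octet matrix elements of nonrelativistic QCD
(NRQCD). The coefficient is the sum of an analytic part, which contains every
distribution at $z=1$ and the whole dependence on the factorization scale,
and an explicit convergent integral, which we do not evaluate numerically.
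We display the order-$v^6$ term, and we also obtain the $J$-summed ${}^3P_J$
color-octet coefficient to all orders in $v$. The velocity expansion
converges for $|\bm q^2|<m^2$, and this radius cannot be enlarged. For
charmonium, the higher orders multiply the threshold double logarithm of the
order-$v^4$ result by $0.58$.
\end{abstract}

\section{Introduction}

In this paper we compute the fragmentation of a gluon into a heavy
quark-antiquark ($Q\bar Q$) pair in the ${}^3S_1^{[1]}$ state, at order
$\alpha_s^3$ and to all orders in the heavy-quark velocity $v$. The
superscripts $[1]$ and $[8]$ denote color singlet and color octet. We work in
NRQCD factorization \cite{BBL}, in which a fragmentation function is a sum of
short-distance coefficients times long-distance matrix elements (LDMEs).

The coefficient in this channel was computed in order $v^0$ by Braaten and
Yuan \cite{BY} and in order $v^2$ by Bodwin and Lee \cite{BL}. Zhang, Ma,
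Chen and Chao later found both orders analytically \cite{ZMCC}. Bodwin, Kim
and Lee computed the order $v^4$ \cite{BKL,BKLproc}, where single and double
soft poles first occur. Their result consists of analytic terms and a finite
integral that they evaluated numerically. To our knowledge, no higher order
has been obtained. In related channels, He, Kniehl and Zhang have computed
the first relativistic correction for ${}^3P_J^{[1,8]}$ \cite{HKZ}, and Cui,
Xu, Li and Liu have summed the velocity expansion for ${}^1S_0^{[1,8]}$
\cite{CXLL}, where there are no soft poles.

The obstacle to going beyond order $v^4$ is that each order brings in new
color-octet operators and new two-loop mixings. We avoid it by carrying out
the matching before expanding in $v$ and before projecting onto partial
waves. All of the poles are then governed by one function of the relative
momenta, and they cancel in closed form. Our main result is
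Eq.~(\ref{main}). The tools are standard: eikonal factorization
\cite{YFS,GY} and subtraction by plus distributions \cite{FKS}. Nayak, Qiu
and Sterman used the eikonal approximation at finite $v$ for a different,
nonabelian, two-loop transition \cite{NQS}. Chung, Kim and Lee used it for
threshold logarithms in the color-octet and $P$-wave channels \cite{CKL}.

Section~\ref{sec:FF} defines the coefficients. Section~\ref{sec:qcd} contains
the full-QCD calculation and Sec.~\ref{sec:ldme} the renormalization of the
LDMEs. In Sec.~\ref{sec:sdc} we match the two, compare with known results,
and determine where the expansion converges. Section~\ref{sec:size} discusses
the size of the corrections, and Sec.~\ref{sec:sum} is a summary.

\section{Factorization formulas}\label{sec:FF}

We use the Collins-Soper fragmentation function \cite{CS} in
$d=4-2\epsilon$ dimensions, with the conventions of Ref.~\cite{BKL}. As in
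that work, final states with a second heavy pair are not considered. The
gluon has momentum $k$, the pair has momentum $P$, and $z=P^+/k^+$. Plus
components are projections on a lightlike vector $n$.

In the rest frame of the pair, $n=(1,\hat{\bm n})$, and the $Q$ and $\bar Q$
have momenta $p=(E,\bm q)$ and $\bar p=(E,-\bm q)$, with
$E^2=m^2+\bm q^2$. In the complex-conjugate amplitude, whose quantities carry
a prime, the relative momentum is $\bm q'$, with $|\bm q'|=|\bm q|$. We
define
\begin{equation}
v^2=\frac{\bm q^2}{m^2},\quad \bm\beta=\frac{\bm q}{E},\quad
\rho=1-\frac mE,\quad M=2E,\quad x=\hat{\bm q}\cdot\hat{\bm q}',\quad
y=\frac{1-z}{z}.
\end{equation}
Brackets $\av{\cdots}$ denote the average over $\hat{\bm q}$ and
$\hat{\bm q}'$. This average projects onto the $S$ wave, and
$\av{3x\cdots}$ projects onto the $P$ wave.

The color-singlet $S$-wave operators are
\begin{equation}
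\mathcal O^H_{2i,2j}=\chi^\dagger\sigma^k
\big(-\tfrac i2\overleftrightarrow{\bm D}\big)^{2i}\psi\;\mathcal P_H\;
\psi^\dagger\sigma^k\big(-\tfrac i2\overleftrightarrow{\bm D}\big)^{2j}\chi ,
\label{ops}
\end{equation}
where $\mathcal P_H$ projects onto the quarkonium $H$ plus anything. Their
tree-level matrix elements for a free pair are $2(d-1)N_c(\bm q^2)^{i+j}$.
On-shell matching therefore determines the sum $d_{2n}(z)$ of the
coefficients with $i+j=n$. In particular, $d_4$ is the quantity
$d_{4,1}+d_{4,2}$ of Refs.~\cite{BKL,BKLproc}. We compute the generating
function
\begin{equation}
d_S(z,\bm q^2)=\sum_{n\ge0}(\bm q^2)^n\,d_{2n}(z).
\end{equation}
With the generalized Gremm-Kapustin relation \cite{BKaL}, the operators
(\ref{ops}) contribute
$d_S(z,\av{\bm q^2}_H)\,\langle0|\mathcal O^H_{0,0}|0\rangle$ to
$D[g\to H]$. That relation has corrections of relative order $v^2$, and we
do not use it in deriving $d_S$. We define $d_P(z,\bm q^2)$ in the same way
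for the $J$-summed ${}^3P^{[8]}$ operators, the lowest of which has the
tree-level matrix element $(d-1)(N_c^2-1)\bm q^2$.

The matching requires spin-triplet operators in all partial waves. Let
$K(\bm q,\bm q')$ be a polynomial that carries the spin indices of the two
bilinears. We write $\mathcal O^{[1,8]}[K]$ for the operator in which $\bm q$
and $\bm q'$ become symmetrized covariant derivatives in the respective
bilinears. It is normalized so that its color-summed tree-level matrix
element is $K$.

\section{Full-QCD calculations}\label{sec:qcd}

\subsection{Amplitudes}

We need the production of a spin-triplet pair together with $n=0$, $1$ or $2$
gluons. The pair is an octet for $n=0$, an octet with odd orbital angular
momentum $l$ for $n=1$, and a singlet with even $l$ for $n=2$. In the last
two cases, three adjoint indices must be combined into $d^{abc}$ or
$f^{abc}$, and charge conjugation selects $d^{abc}$. Diagrams with gluon
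self-couplings or attachments to the Wilson line are proportional to
$f^{abc}$ and drop out. Charge conjugation also forbids an even-$l$ singlet
together with a single gluon, so neither loops nor light quarks contribute at
order $\alpha_s^3$.

What remains is the QED amplitude $T_n^\mu$ for a conserved current to create
the pair and $n$ photons. The color factors, relative to $n=0$, are
\begin{equation}
\mathcal C_0=1,\qquad \mathcal C_1=\frac{N_c^2-4}{4N_c},\qquad
\mathcal C_2=\frac{\mathcal C_1}{2N_c}.
\end{equation}
We use nonrelativistically normalized spinors and remove a common factor
$\sqrt2$. For the spin vector $\bm S$,
\begin{equation}
T_0^\mu=\bar u(p)\gamma^\mu v(\bar p)=(0,\bm V),\qquad
\bm V=\bm S-\rho\,\hat{\bm q}\,(\hat{\bm q}\cdot\bm S).
\end{equation}

Let gluon $i$ have momentum $k_i=\omega_i(1,\hat{\bm k}_i)$ and real
transverse polarization $e_i=(0,\bm e_i)$. Define
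\begin{equation}
j_i=\frac{p\cdot e_i}{p\cdot k_i},\qquad
f_i=\frac{\slashed e_i\slashed k_i}{2p\cdot k_i},\qquad
\tilde e_i=e_i-j_ik_i,\qquad J_i=j_i-\bar j_i ,
\end{equation}
where a bar means $p\to\bar p$. One emission from the quark gives the factor
$\bar u(j_i+f_i)$. For a second emission we use
\[
\slashed e_2(\slashed p+\slashed k_1+\slashed k_2+m)
=2(p+k_1)\cdot e_2+\slashed e_2\slashed k_2
-(\slashed p+\slashed k_1-m)\slashed e_2 .
\]
The two orderings then sum to $\bar u(j_1j_2+j_1f_2+j_2f_1+r)$, with
\begin{equation}
r=\frac{p\cdot k_2\,f_1f_2+p\cdot k_1\,f_2f_1+k_1\cdot\tilde e_2\,f_1
+k_2\cdot\tilde e_1\,f_2-\tilde e_1\cdot\tilde e_2}
{p\cdot(k_1+k_2)+k_1\cdot k_2}.
\label{r}
\end{equation}
The antiquark counterpart $\bar r$ follows from $p\to\bar p$,
$f_i\to-\bar f_i$ and reversal of the matrix products. The sums of all
diagrams are, exactly,
\begin{align}
T_1^\mu&=J_1T_0^\mu+\Gamma_1^\mu,\qquad
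T_2^\mu=J_1J_2T_0^\mu+J_1\Gamma_2^\mu+J_2\Gamma_1^\mu+\Gamma_{12}^\mu,
\label{T}\\
\Gamma_i^\mu&=\bar u\,(f_i\gamma^\mu+\gamma^\mu\bar f_i)\,v,\qquad
\Gamma_{12}^\mu=\bar u\,(r\gamma^\mu+\gamma^\mu\bar r
+f_1\gamma^\mu\bar f_2+f_2\gamma^\mu\bar f_1)\,v .\nonumber
\end{align}
Attaching the propagator and vertex of the fragmenting gluon, with
$k=P+\sum_ik_i$, we define
\begin{equation}
\mathcal M_n^a=\omega_1\cdots\omega_n\,\frac{M^2}{k^2}
\Big(T_n^a-\frac{k^a}{k^+}T_n^+\Big).
\label{M}
\end{equation}
Here $a$ labels the $d-2$ directions transverse to $\hat{\bm n}$.

\subsection{Phase space and soft limits}

Let $y_i=k_i^+/P^+$ and $\xi_i=(1-\hat{\bm k}_i\cdot\hat{\bm n})/2$, so that
$\omega_i=Ey_i/\xi_i$. With $\zeta=(\mu/M)^{2\epsilon}$, the measure for each
gluon is
\begin{gather}
g_s^2\Big(\frac{\mu^2e^{\gamma_E}}{4\pi}\Big)^{\epsilon}
\frac{d^{d-1}k_i}{(2\pi)^{d-1}2\omega_i}
=\frac{\alpha_s}{\pi}\,\zeta\,\frac{dy_i}{y_i^{1+2\epsilon}}\,
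\omega_i^2\,d\nu_i,\nonumber\\
d\nu_i=\frac{e^{\epsilon\gamma_E}}{\Gamma(1-\epsilon)}
\Big(\frac{\xi_i}{1-\xi_i}\Big)^{\epsilon}d\xi_i\,[d\phi_i],
\end{gather}
where $[d\phi_i]$ is the normalized azimuthal average. The Collins-Soper
definition supplies the factor
$2Mz^{d-4}\delta(y-\sum_iy_i)/[(N_c^2-1)(d-2)\,n!]$; see
Eqs.~(2.5)--(2.7) of Ref.~\cite{BKL}. Before the partial-wave projection, the
fragmentation functions are therefore
\begin{align}
D^{(n)}&=\frac{\pi\alpha_s}{E^3}
\Big(\frac{\mu^2e^{\gamma_E}}{4\pi z^2}\Big)^{\epsilon}
\Big(\frac{\alpha_s}{\pi}\Big)^n\mathcal C_n\,F_n(y),\label{D}\\
F_n(y)&=\frac{\zeta^n}{n!}\int\prod_i\frac{dy_i}{y_i^{1+2\epsilon}}\;
\delta\Big(y-\sum_iy_i\Big)\,G_n(y_1,\dots,y_n),\nonumber\\
G_n&=\frac1{d-2}\int\prod_id\nu_i\sum_{a,\bm S,\bm e_i}
\mathcal M_n^a(\bm q)\,\mathcal M_n^{a}(\bm q')^* .\label{G}
\end{align}

We now show that the $G_n$ are finite and that their soft limits are set by
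\begin{equation}
W_\epsilon=\int d\nu_1\,\omega_1^2\sum_{\bm e_1}J_1(\bm q)J_1(\bm q').
\end{equation}
Set $E=1$ and take $z\ge z_0>0$. Let $\beta=|\bm q|/E$ be continued to any
compact subset of the complex domain $\beta^2\notin[1,\infty)$. The symbol
$\lesssim$ hides constants that depend only on $z_0$ and on this subset.

Every heavy-quark denominator is a positive quantity times $1-\beta\lambda$,
with $-1\le\lambda\le1$. Hence $|p\cdot k_i|\gtrsim\omega_i$, and the
denominator of $r$ is $\gtrsim\omega_1+\omega_2$. It follows that
$\omega_iJ_i$, $f_i$, $\tilde e_i$ and $\Gamma_i$ are bounded, and that
$|\Gamma_{12}|\lesssim1+1/(\omega_1+\omega_2)$. With
$\bar\omega=1+\sum_i\omega_i$, we also have $k^2\gtrsim\bar\omega$,
$k^-\gtrsim\bar\omega$ and $\bm k_\perp^2\le2k^+k^-$. Eliminating $T_n^+$ by
means of $k\cdot T_n=0$ gives
\begin{equation}
|\mathcal M_n|\lesssim\omega_1\cdots\omega_n
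\big(\bar\omega^{-1}|\bm T_{n\perp}|+\bar\omega^{-3/2}|T_n^-|\big).
\end{equation}
Thus $\mathcal M_1$ is bounded, and so is $\mathcal M_2$ when
$\omega_{\min}=\min(\omega_1,\omega_2)\le1$.

If $\omega_{\min}>1$, both gluons lie within an angle
$O(\omega_{\min}^{-1/2})$ of $\hat{\bm n}$. Up to errors of that size, $f_i$
and $\bar f_i$ are bounded multiples of $\slashed e_{i\perp}\slashed n$.
Since $\slashed n$ anticommutes with transverse Dirac matrices and
$\slashed n^2=0$, the products $f_1f_2$ and $f_1\gamma^a\bar f_2$ are
$O(\omega_{\min}^{-1/2})$. So is
$k_1\cdot\tilde e_2/\omega_1=(k_1/\omega_1-k_2/\omega_2)\cdot\tilde e_2$.
The same holds with $1\leftrightarrow2$ and on the antiquark line. The other
terms of $T_2$ are $O(1/\omega_{\min})$. Therefore
$|\bm T_{2\perp}|\lesssim\omega_{\min}^{-1/2}$, and in all regions
\begin{equation}
|\mathcal M_2|\lesssim(1+\omega_{\min})^{1/2}\lesssim(\xi_1\xi_2)^{-1/4}.
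\label{b1}
\end{equation}

The projector that multiplies $T_n$ in Eq.~(\ref{M}) is bounded and has a
bounded gradient in $k$. Equation~(\ref{T}) then gives
\begin{equation}
|\mathcal M_2-\omega_1J_1\,\mathcal M_1(k_2)|\lesssim\omega_1(1+\omega_2)
\lesssim y_1(\xi_1\xi_2)^{-1}.
\label{b2}
\end{equation}
The left side also obeys the bound (\ref{b1}). The geometric mean of
(\ref{b2}) and (\ref{b1}), with weights $1/3$ and $2/3$, is
$y_1^{1/3}(\xi_1\xi_2)^{-1/2}$. Multiplying by the conjugate amplitude leaves
$(\xi_1\xi_2)^{-3/4}$, which is integrable for $|\epsilon|<1/4$. The
one-gluon case is the same with $k_2$ absent. We conclude that
\begin{equation}
|G_2(y_1,y_2)-W_\epsilon G_1(y_2)|\lesssim y_1^{1/3},\qquad
|G_1(y)-W_\epsilon G_0|\lesssim y^{1/3},
\label{soft}
\end{equation}
and that there are no ultraviolet or collinear divergences. Because $G_2$ is
symmetric, it also follows that
\begin{equation}
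|G_2(y_1,y_2)-G_2(y_1,0)-G_2(0,y_2)+G_2(0,0)|\lesssim(y_1y_2)^{1/6}.
\label{double}
\end{equation}
The bounds are uniform in a disk around $\beta=0$, so they hold for each
order in $v$.\footnote{At a fixed order the amplitudes are polynomial in
$\bm q$ and $\bm q'$, and the partial-wave projections are tensor
contractions. The integrand is then rational in $d$ and is integrated over
$\xi_1$, $\xi_2$ and one azimuth. The bounds hold in every integer dimension,
and hence for its continuation to $d$ near $4$.}

Now insert $y_i^{-1-2\epsilon}=-\delta(y_i)/(2\epsilon)+[y_i^{-1-2\epsilon}]_+$,
where the plus prescription subtracts on $0<y_i<1$. With $F_0=G_0\delta(y)$,
\begin{equation}
F_1=\zeta\Big(P_1-\frac{W_\epsilon}{2\epsilon}F_0\Big),\qquad
F_2=\zeta^2\Big(P_2-\frac{W_\epsilon}{2\epsilon}P_1
+\frac{W_\epsilon^2}{8\epsilon^2}F_0\Big).
\label{poles}
\end{equation}
Here $P_n$ is $F_n/\zeta^n$ with each $y_i^{-1-2\epsilon}$ replaced by its
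plus distribution. By Eqs.~(\ref{soft}) and (\ref{double}), $P_1$ and $P_2$
are finite as $\epsilon\to0$.

\subsection{The soft kernel}

The polarization sum in $W_\epsilon$ is a sum of four dipoles. We combine the
two denominators of each dipole with a Feynman parameter $t$ and integrate
over $\bm k_{1\perp}$ at fixed $k_1^+$. This gives
\begin{equation}
W_\epsilon=-e^{\epsilon\gamma_E}\Gamma(1+\epsilon)\sum_{s,s'=\pm1}
ss'(1-ss'\beta^2x)\int_0^1\frac{dt}{1-\bm b^2}
\left[\frac{(1-\bm b\cdot\hat{\bm n})^2}{1-\bm b^2}\right]^\epsilon,
\end{equation}
with $\bm b=ts\bm\beta+(1-t)s'\bm\beta'$. From here on, $W_0$ and $W_1$
denote the Taylor coefficients in $W_\epsilon=W_0+\epsilon W_1+O(\epsilon^2)$.
With $\bm b=t\bm\beta+(1-t)s\bm\beta'$, they are
\begin{align}
W_0&=-2\sum_{s=\pm1}s\,\chi_s\coth\chi_s,\qquad
\cosh\chi_s=1+v^2(1-sx),\label{W0}\\
W_1&=-2\sum_{s=\pm1}s(1-s\beta^2x)\int_0^1\frac{dt}{1-\bm b^2}\,
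\ln\frac{1-(\bm b\cdot\hat{\bm n})^2}{1-\bm b^2}.\label{W1}
\end{align}

For a given axis, let $c$ and $c'$ be the polar cosines of $\hat{\bm q}$ and
$\hat{\bm q}'$, and let $\tau=x-cc'$ and $\sigma=c^2+c'^2$. Taking the axis
$\hat{\bm n}$ and $d=4$, we have
\begin{align}
G_0&=1-\tfrac12\rho(2-\sigma)+\tfrac12\rho^2x\tau,\nonumber\\
W_0&=\tfrac83v^2x\big[1-\tfrac35v^2+\tfrac4{35}(3+x^2)v^4
-\tfrac4{21}(1+x^2)v^6+\cdots\big],\label{series}\\
W_1&=-\tfrac43v^2\big\{\tau+v^2\big[\tfrac1{10}(7\tau+4cc')\sigma
-\tfrac15(6\tau+4cc')\big]+\cdots\big\}.\nonumber
\end{align}

\subsection{The one-gluon integral}

We next evaluate $\av{wG_1}$ at $d=4$ for an arbitrary weight $w(x)$. In this
subsection the axis is $\hat{\bm k}_1$, and the subscript $t$ means
transverse to it. For a triplet,
$\bar u\gamma^0\gamma^i\gamma^jv=V^i\beta^j-V^j\beta^i$ for $i\ne j$, and the
antisymmetric product of three spatial Dirac matrices does not contribute.
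Let $u=1+E/\omega_1$. The components of $T_1$ along the transverse and
longitudinal polarizations of the virtual gluon are then
\begin{gather}
E\bm T_t=-2u\bm X+\bm Y,\qquad ET_\ell=-2\sqrt{u(u-1)}\,X_\ell,\\
(\bm X,X_\ell)=\frac{\bm\beta\cdot\bm e}{1-\beta^2c^2}\,
(\bm V_t,\bm V\cdot\hat{\bm k}_1),\qquad
\bm Y=\bm X+\frac{(\bm e\cdot\bm V)\bm\beta_t
+\beta c\,(\bm V\cdot\hat{\bm k}_1)\bm e}{1-\beta^2c^2}.\nonumber
\end{gather}
Sum over $\bm S$ and $\bm e$ and average with the weight $w$. The squared
amplitude, times $E^2$, becomes $H_t=h_2u^2+h_1u+h_0$ for each transverse
polarization and $H_\ell=h_\ell\,u(u-1)$ for the longitudinal one. With
$\tilde w=\beta^2w/[(1-\beta^2c^2)(1-\beta^2c'^2)]$, the constants are
\begin{align}
h_2&=2\av{\tilde w\,\tau Q_t},&
h_1&=-2\av{\tilde w\,[\tau(2Q_t-1)+Q_m]},\nonumber\\
h_\ell&=4\av{\tilde w\,\tau Q_\ell},&
h_0&=\av{\tilde w\,[\tau(2Q_t-1)+cc'Q_\ell+2Q_m]},\label{h}
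\end{align}
where
\begin{gather*}
Q_t=2-\rho(2-\sigma)+\rho^2x\tau,\qquad Q_\ell=1-\rho\sigma+\rho^2xcc',\\
Q_m=-\rho\,[(1-c^2)cc'+\tau c'^2]+\rho^2x(1-c^2)c'^2 .
\end{gather*}

In the rest frame of $k$, Eq.~(\ref{M}) selects the components of $T_1$ that
are perpendicular to the direction of $n$. That direction makes an angle
$\theta$ with $\bm k_1$, where $\eta\equiv\sin^2(\theta/2)=(1-z)u$. Using
$M^2/k^2=(u-1)/u$, we find
\begin{equation}
\frac{\av{wG_1(y)}}{y}=\int_1^{1/(1-z)}\frac{du}{u^2}
\big[H_t+2\eta(1-\eta)(H_\ell-H_t)\big]=\frac{A[w]}{1-z}+\Phi[w](z).
\label{one}
\end{equation}
Here $A[w]=(2h_2+h_\ell)/3=\av{wG_0W_0}$, and
\begin{align}
\Phi[w]={}&-A[w]\,(1+z+z^2)+h_2\,z-h_1\,[z^2+\ln(1-z)]\nonumber\\
&+h_0\,[3z-2z^2+2(1-z)\ln(1-z)].\label{Phi}
\end{align}
The same few functions of $z$ therefore occur at every order in $v$.

\section{NRQCD LDMEs}\label{sec:ldme}

We need the matrix elements of $\mathcal O^{[8]}[K]$ for the final states of
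Sec.~\ref{sec:qcd}. The charge-conjugation argument applies again, so only
real emissions with the color factors $\mathcal C_n$ contribute. For the same
reason, the $C$-even singlet operators that appear at order $\alpha_s^2$ do
not feed the $C$-odd singlet.

After expansion in $1/m$, the integrals are scaleless, and minimal
counterterms arise only from logarithmic divergences. The eikonal amplitudes
$J_1$ and $J_1J_2$ give such divergences. Every other term, whether from a
spin interaction, from recoil, or from a gluon field in the operator, has at
least one more power of a gluon momentum. Its overall integral is power
divergent and vanishes. This also disposes of counterterm operators that
contain field strengths.

To separate the ultraviolet poles, impose temporarily $y_i>y_c$ on each
gluon. Apart from color factors and powers of $\alpha_s/\pi$, the bare
one-loop and two-loop matrix elements are $UK$ and $\frac12U^2K$, with
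\begin{equation}
U=\zeta W_\epsilon\int_{y_c}^\infty\frac{dy_1}{y_1^{1+2\epsilon}}
=\frac{\zeta W_\epsilon\,y_c^{-2\epsilon}}{2\epsilon}.
\end{equation}
The one-loop counterterm is therefore $ZK$, with
\begin{equation}
Z=-\frac{W_0}{2\epsilon}.
\end{equation}
It is local, because each order of Eq.~(\ref{series}) is a polynomial in
$\bm q\cdot\bm q'$ and $\bm q^2$. We take its coefficients to be independent
of $d$ and keep all projections on external states in $d$ dimensions. This is
the $\overline{\rm MS}$ prescription of Ref.~\cite{BKL}.

At two loops, the bare diagrams, the one-loop diagrams of the counterterm,
and the two-loop counterterm $Z^{(2)}$ add up to
\[
\tfrac12U^2+ZU+Z^{(2)}=\tfrac12(U+Z)^2+Z^{(2)}-\tfrac12Z^2 .
\]
Since $U+Z$ is finite and $Z^2$ is a pure pole, $Z^{(2)}=\frac12Z^2$.
Removing the cutoff sets $U=0$. The renormalized LDMEs are then
\begin{gather}
\av{\mathcal O^{[8]}[K]}^{(1)}_{\rm octet}
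=\frac{\alpha_s}{\pi}\,\mathcal C_1ZK,\qquad
\av{\mathcal O^{[8]}[K]}^{(1)}_{\rm singlet}
=\frac{\alpha_s}{\pi}\,\frac{\mathcal C_2}{\mathcal C_1}ZK,\nonumber\\
\av{\mathcal O^{[8]}[K]}^{(2)}_{\rm singlet}
=\Big(\frac{\alpha_s}{\pi}\Big)^2\mathcal C_2\,\frac{Z^2}{2}K ,
\label{ldme}
\end{gather}
where the brackets now denote free-pair matrix elements and the poles are
infrared. We identify $\mu$ with the factorization scale $\mu_\Lambda$. The
one-loop evolution kernel for these transitions is $(\alpha_s/\pi)W_0$ times
the color factor. The first term of $W_0$ reproduces the three mixings of
Ref.~\cite{BKLproc}. The second reproduces the relative factor $-3v^2/5$
found in Ref.~\cite{HKZ}.

\section{Short-distance coefficients}\label{sec:sdc}

\subsection{Matching}

Write the short-distance coefficients in the form (\ref{D}), with $F_n$
replaced by $\hat F_n$. By Eq.~(\ref{ldme}), the matching conditions are
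\[
F_0=\hat F_0,\qquad F_1=\hat F_1+Z\hat F_0,\qquad
F_2=\hat F_2+Z\hat F_1+\tfrac12Z^2\hat F_0 .
\]
Inserting Eq.~(\ref{poles}), we obtain
\begin{equation}
\hat F_1=\zeta P_1-\Omega F_0,\qquad
\hat F_2=\zeta^2P_2-\zeta\Omega P_1+\tfrac12\Omega^2F_0,
\label{match}
\end{equation}
where
\begin{equation}
\Omega=\frac{\zeta W_\epsilon-W_0}{2\epsilon}
=W_0L+\tfrac12W_1+O(\epsilon),\qquad L=\ln\frac{\mu_\Lambda}{2E}.
\end{equation}
All poles have canceled, at every order in $v$ and before any partial-wave or
spin projection. We may now set $d=4$.

For the $S$ wave, define
\begin{equation}
A_j=\av{G_0W_0^{2-j}W_1^j},\qquad G(y_1,y_2)=\av{G_2(y_1,y_2)},\qquad
g(y)=G(0,y).
\end{equation}
The function $g=\av{W_0G_1}$ is given by Eq.~(\ref{one}), and $g(0)=A_0$.
Averaging $G_0$ over $\hat{\bm n}$ gives
\begin{equation}
A_0=\int_0^1dx\,\Big(1-\frac{2\rho}{3}+\frac{\rho^2x^2}{3}\Big)W_0^2 .
\label{A0}
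\end{equation}

To evaluate $\av{P_2}$, split $G$ into the constant $A_0$, the two terms
$g(y_i)-A_0$, and the double difference in Eq.~(\ref{double}). The constant
gives $A_0\{[\ln y/y]_+-\frac{\pi^2}{12}\delta(y)\}$. The other pieces give
integrable functions, by Eqs.~(\ref{one}) and (\ref{double}). For $y>0$, we
use $1/(y_1y_2)=(1/y_1+1/y_2)/y$ and the symmetry of $G$ to find
\begin{equation}
y\av{P_2}=g(y)\ln y+\int_0^1\frac{dt}{t}\,\big[G(ty,(1-t)y)-g(y)\big].
\end{equation}
Since $y=(1-z)+O((1-z)^2)$, converting the plus distributions from $y$ to $z$
generates no term in $\delta(1-z)$. Dividing by the tree-level matrix element
$6N_c$, we arrive at
\begin{align}
d_S(z,\bm q^2)=\frac{\alpha_s^3(N_c^2-4)}{48\pi N_c^3E^3}\bigg\{&
A_0\plus{\frac{\ln(1-z)}{1-z}}
-\Big(A_0L+\frac{A_1}{2}\Big)\plus{\frac1{1-z}}\nonumber\\
&+\frac{\delta(1-z)}{2}\Big(A_0L^2+A_1L+\frac{A_2}{4}
-\frac{\pi^2}{6}A_0\Big)\nonumber\\
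&+\Phi[W_0]\Big(\ln\frac{1-z}{z}-L\Big)-\frac{A_0\ln z}{1-z}+R(z)\bigg\},
\label{main}
\end{align}
with
\begin{equation}
R(z)=\frac1y\int_0^1\frac{dt}{t}\big[G(ty,(1-t)y)-G(0,y)\big]
-\frac{\av{W_1G_1(y)}}{2y}+\frac{A_1}{2(1-z)} .
\label{R}
\end{equation}
The remainder $R$ does not depend on $\mu_\Lambda$. By Eqs.~(\ref{soft}) and
(\ref{one}), it is an ordinary function that is $O((1-z)^{-2/3})$, and hence
integrable, at $z=1$. Its integrand is given by Eqs.~(\ref{r})--(\ref{M}) and
(\ref{G}). At each order in $v$ it is a convergent integral over $t$,
$\xi_1$, $\xi_2$ and one azimuth. It plays the role of the finite integral
in Refs.~\cite{BKL,BKLproc}.

\subsection{Orders $v^4$ and $v^6$}

The first two orders of the constants follow from Eqs.~(\ref{series}) and
(\ref{h}) with $w=W_0$. The averages needed are $\av{\tau^2}=\frac29$,
$\av{\tau^2\sigma}=\frac4{45}$, $\av{c^2c'^2}=\frac19$ and
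$\av{c^2c'^2\sigma}=\frac2{15}$. In units of $8v^4/27$,
\begin{align}
A_0&=8(1-\tfrac{23}{15}v^2),&A_1&=-\tfrac83(1-\tfrac{52}{25}v^2),&
A_2&=\tfrac43(1-\tfrac{56}{25}v^2),\nonumber\\
h_2&=8(1-\tfrac85v^2),&h_1&=-12(1-\tfrac95v^2),&h_0&=7-\tfrac{61}{5}v^2 .
\end{align}
Let $L_0=\ln[\mu_\Lambda/(2m)]$, so that $L=L_0-v^2/2+\cdots$. Let $R_{2n}$
be the coefficient of $v^{2n}$ in $\frac{27}{32}(m/E)^3R$. Then
\begin{align}
d_4=\frac{2\alpha_s^3(N_c^2-4)}{81\pi N_c^3m^7}\bigg\{&
2\plus{\frac{\ln(1-z)}{1-z}}+\Big(\frac13-2L_0\Big)\plus{\frac1{1-z}}
\nonumber\\
&+\delta(1-z)\Big(L_0^2-\frac{L_0}{3}+\frac1{24}-\frac{\pi^2}{6}\Big)
\nonumber\\
&+\Phi_4(\ln y-L_0)-\frac{2\ln z}{1-z}+R_4\bigg\},\label{d4}\\
d_6=\frac{2\alpha_s^3(N_c^2-4)}{81\pi N_c^3m^9}\bigg\{&
-\frac{91}{15}\plus{\frac{\ln(1-z)}{1-z}}
+\Big(\frac{91}{15}L_0-\frac{29}{150}\Big)\plus{\frac1{1-z}}\nonumber\\
&+\delta(1-z)\Big(-\frac{91}{30}L_0^2+\frac{29}{150}L_0+\frac{13}{1200}
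+\frac{91\pi^2}{180}\Big)\nonumber\\
&+\Phi_6(\ln y-L_0)+\frac{\Phi_4}{2}+\frac{91\ln z}{15(1-z)}+R_6\bigg\},
\label{d6}
\end{align}
where
\begin{align*}
\Phi_4&=-\frac{(1-2z)(8-5z)}{4}+\frac{13-7z}{2}\ln(1-z),\\
\Phi_6&=\frac{728-2059z+902z^2}{120}-\frac{425-227z}{20}\ln(1-z).
\end{align*}
The normalization of Eq.~(\ref{d4}), all of its distributions, and its entire
$L_0$ dependence agree with the result of Refs.~\cite{BKL,BKLproc}. The
remaining regular terms are divided differently between the analytic and
integral parts there, and we have not compared them. Equation~(\ref{d6}) is
new.

We can test $R$ at order $v^2$, where it is the whole coefficient. As
$z\to1$, it is dominated by the interference of $J_1J_2T_0$ with the
$\tilde e_1\cdot\tilde e_2$ terms of $r$ and $\bar r$. If $\theta_{12}$ is the
angle between the gluons, the integrand of $G$ becomes
$\frac{16}{3}v^2(1+\cos^2\theta_{12})\,y_1y_2/(y_1\xi_2+y_2\xi_1)$. Hence
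\begin{equation}
R(1)=\frac{8v^2}{3}\int d\nu_1d\nu_2\,(1+\cos^2\theta_{12})\,
\frac{\ln(\xi_1/\xi_2)}{\xi_1-\xi_2}=\frac{8v^2}{135}(22\pi^2-15).
\end{equation}
This reproduces the $z\to1$ limit in Sec.~III\,D of Ref.~\cite{ZMCC}, whose
LDMEs differ from ours by a factor $2N_c$.

\subsection{The ${}^3P^{[8]}$ channel}

The $P$-wave projection of $\hat F_1$ gives
\begin{align}
d_P=\frac{\alpha_s^2\,\mathcal C_1}{3(N_c^2-1)\bm q^2E^3}\bigg\{&
A[3x]\Big(\plus{\frac1{1-z}}-L\,\delta(1-z)\Big)\nonumber\\
&-\frac{\av{3xG_0W_1}}{2}\,\delta(1-z)+\Phi[3x]\bigg\}.
\label{dP}
\end{align}
For $w=3x$, the averages in Eq.~(\ref{h}) factorize into the integrals
$I_j=\int_0^1dc\,c^{2j}/(1-\beta^2c^2)$. These obey
$I_0=\beta^{-1}\,{\rm artanh}\,\beta$ and
$\beta^2I_{j+1}=I_j-1/(2j+1)$. With $\lambda_j=(I_{j-1}-I_j)/2$, we find
\begin{gather}
h_2=6\beta^2B_t,\qquad h_\ell=12\beta^2B_\ell,\qquad
h_1=-6\beta^2(2B_t-2\lambda_1^2+B_m),\nonumber\\
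h_0=3\beta^2\big[2B_t-2\lambda_1^2+2B_m+(I_1-\rho I_2)^2
+2\rho^2\lambda_2^2\big],
\label{hP}
\end{gather}
where
\begin{align*}
B_t&=4\lambda_1^2-4\rho\lambda_1(\lambda_1-\lambda_2)
+\rho^2\big[\tfrac32(\lambda_1-\lambda_2)^2+2\lambda_2^2\big],\\
B_\ell&=2\lambda_1^2-4\rho\lambda_1\lambda_2+4\rho^2\lambda_2^2,\\
B_m&=-2\rho\lambda_2(I_1+\lambda_1)
+2\rho^2\lambda_2(\lambda_1-\lambda_2+I_2).
\end{align*}
For $z<1$, $d_P$ is thus an elementary function of both $z$ and $v$. Its
first two orders are
\begin{align}
d_P={}&\frac{8\alpha_s^2\,\mathcal C_1}{9(N_c^2-1)m^5}\bigg\{
\Big(1-\frac{73}{30}v^2\Big)\Big(\plus{\frac1{1-z}}-L_0\,\delta(1-z)\Big)
+\Big(\frac16+\frac{v^2}{300}\Big)\delta(1-z)\nonumber\\
&+\frac{\Phi_4}{2}+v^2\Big[\frac{584-1681z+722z^2}{240}
-\frac{347-185z}{40}\ln(1-z)\Big]+O(v^4)\bigg\}.
\end{align}
This agrees term by term with $\frac19\sum_J(2J+1)$ times the color-octet
coefficients in Eq.~(31) of Ref.~\cite{HKZ}. The comparison tests the
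relative order $v^2$ of $G_0$, $W_0$, $W_1$ and the $h_j$, which are the
ingredients of the analytic terms in Eq.~(\ref{d6}).

\subsection{Convergence of the velocity expansion}

The amplitudes and the kernels $W_0$ and $W_1$ are analytic in $\beta$ for
$\beta^2\notin[1,\infty)$, and the projected quantities are even in $\beta$.
The bounds of Sec.~\ref{sec:qcd} are uniform on compact subsets of this
domain, so the integrals are analytic as well. Since $\beta^2=v^2/(1+v^2)$,
the domain is the $v^2$ plane cut along $(-\infty,-1]$. Hence $d_S$,
integrated against any smooth function supported in $z\ge z_0>0$, is analytic
in that cut plane. The series $\sum_n(\bm q^2)^nd_{2n}$ therefore converges
to Eq.~(\ref{main}) for $|\bm q^2|<m^2$.

The radius cannot be enlarged. The coefficient of
$\ln^2\mu_\Lambda\,\delta(1-z)$ is proportional to $(1+v^2)^{-3/2}A_0$. For
$-1<v^2<0$, $W_0$ is real and the bracket in Eq.~(\ref{A0}) exceeds $1$.
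Moreover, $W_0\to-2\pi x/\sqrt{1-x^2}$ as $v^2\to-1$. That coefficient
therefore diverges at $v^2=-1$.

\section{Relative sizes of the relativistic corrections}\label{sec:size}

A gluon spectrum that falls as a power of $p_T$ probes the moment
$I_\kappa=\int_{z_0}^1dz\,z^\kappa d_S$. For large $\kappa$,
Eq.~(\ref{main}) gives
\begin{equation}
I_\kappa=\frac{\alpha_s^3(N_c^2-4)}{96\pi N_c^3E^3}
\Big(A_0\Lambda^2+A_1\Lambda+\frac{A_2}{4}\Big)+O(\kappa^{-1/3}),\qquad
\Lambda=\ln\frac{\kappa\,e^{\gamma_E}\mu_\Lambda}{2E}.
\end{equation}
The ratio of the double logarithm to its order-$v^4$ value is
\begin{equation}
\mathcal K_S=\frac{27A_0}{64v^4(1+v^2)^{3/2}}
=1-\frac{91}{30}v^2+\frac{8481}{1400}v^4+\cdots .
\end{equation}
The analogous ratio for the plus distribution in $d_P$ is
\begin{equation}
\mathcal K_P=\frac{3A[3x]}{8v^2(1+v^2)^{3/2}}
=1-\frac{73}{30}v^2+\frac{5861}{1400}v^4+\cdots .
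\end{equation}

Table~\ref{tab} lists both ratios. The value $v^2=0.194$ corresponds to the
$J/\psi$ parameters of Ref.~\cite{BKLproc},
$\av{\bm q^2}=0.437\,{\rm GeV}^2$ and $m=1.5$~GeV. In both channels the first
correction overestimates the suppression. These ratios describe only the
leading threshold terms. At the value $\kappa\approx5.2$ of
Ref.~\cite{BKLproc}, a cross-section estimate would also require $R$.

\begin{table}[t]
\centering
\begin{tabular}{ccccc}
\hline\hline
&$v^2$&through $v^2$&through $v^4$&all orders\\ \hline
$\mathcal K_S$&0.100&0.70&0.76&0.75\\
$\mathcal K_S$&0.194&0.41&0.64&0.58\\
$\mathcal K_P$&0.100&0.76&0.80&0.79\\
$\mathcal K_P$&0.194&0.53&0.69&0.65\\
\hline\hline
\end{tabular}
\caption{Relativistic correction factors for the leading threshold terms.
The last column follows from Eq.~(\ref{series}), with the factors of $E/m$
and $\rho$ left unexpanded.}
\label{tab}
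\end{table}

Equation~(\ref{match}) also holds for each polarization of the pair. For
$\bm S=\hat{\bm n}$, $G_0$ is replaced by $\frac12\rho^2\tau cc'$, whose
average over $\hat{\bm n}$ is $\rho^2(3x^2-1)/30$. The longitudinal fraction
of the double logarithm is therefore
\begin{equation}
\frac{\rho^2\av{(3x^2-1)W_0^2}}{30A_0}=\frac{v^4}{150}+O(v^6).
\end{equation}
The threshold term remains almost purely transverse. Its longitudinal part
first appears in $d_8$.

\section{Summary}\label{sec:sum}

We have extended the order-$v^4$ result of Bodwin, Kim and Lee for gluon
fragmentation into a ${}^3S_1^{[1]}$ pair to all orders in $v$. The soft
poles are controlled by the single kernel $W_0$, and they cancel against the
one-loop and two-loop LDMEs in Eq.~(\ref{ldme}). The resulting coefficient is
Eq.~(\ref{main}), its order-$v^6$ term is Eq.~(\ref{d6}), and its expansion
converges for $|\bm q^2|<m^2$. Equations~(\ref{dP}) and (\ref{hP}) give the
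$J$-summed ${}^3P^{[8]}$ coefficient to all orders in $v$.

The remainder $R$ is given as a convergent integral and has not been
evaluated, apart from its endpoint value at order $v^2$. Our coefficients are
those that on-shell matching with a free pair determines. A complete
$J/\psi$ fragmentation function at order $v^6$ would also need the other
partial waves, the operators that contain field strengths, and the operators
with total derivatives, which are enhanced near $z=1$ \cite{BRW}.

\end{document}
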